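\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{thm-A}{Theorem~\ref{thm-A}}
\newtheorem*{thm-S}{Theorem~\ref{thm-S}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof that odometers embed with zero derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boro\'nski, Kupka and Oprocha proved that every odometer can be placed in the real line so that its derivative is identically zero. We give a short, self-contained proof in which the embedding is one series of indicator functions with fixed coefficients. It applies word for word to all minimal Cantor systems, and it extends to the characterization obtained by Gangloff and Oprocha.
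\end{abstract}

\maketitle

\section{Introduction}
We take up a question of method.
\begin{que}
How much must one know about a Cantor system in order to embed it in $\R$ with derivative zero?
\end{que}
That such embeddings exist at all is unexpected. A self-map of a compact metric space that decreases all sufficiently small distances has a periodic point \cite{Edelstein}. Edrei \cite{Edrei} conjectured in 1952 that a surjection of such a space which, near each point, does not increase the distance to that point must be a local isometry. Williams \cite{Williams} gave counterexamples in 1954. In 2016 Ciesielski and Jasi\'nski \cite{CJ} found a much stronger one, a copy of the $2$-adic odometer in $\R$ with derivative zero. Like every map with derivative zero, it is \emph{locally radially shrinking}:
\begin{itemize}
\item[(LRS)] each point $x$ has a neighborhood in which $d(f(x),f(y))<d(x,y)$ for all $y\ne x$.
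\end{itemize}
Boro\'nski, Kupka and Oprocha \cite{BKO} then proved the following theorem, which is the subject of this note.

\begin{thm-A}
For each odometer $(X,T)$ there are a compact set $C\subseteq\R$ and a differentiable surjection $\bar f\colon\R\to\R$ such that $\bar f|_C$ is a homeomorphism of $C$ conjugate to $T$, and $\bar f'=0$ on $C$.
\end{thm-A}

Their proof constructs nested intervals with recursively chosen lengths, and finishes with Jarn\'{\i}k's extension theorem. Ciesielski \cite{Monsters} gave a short treatment of the $2$-adic case, based on a series whose exponents are computed from the binary digits of the point. The interval construction was carried over to all minimal Cantor systems in \cite{BKO2}, by means of the Gambaudo--Martens representation by graph covers. Finally, Gangloff and Oprocha \cite{GO} used refining sequences of marked partitions to show that the only obstruction is a periodic orbit that fails to attract.

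Our proof needs no nested intervals, refining partitions or graph covers, and no arithmetic of the odometer. The embedding is
\[
\pi=\sum_{k\ge1}3^{-k^2}\mathbf 1_{U_k},
\]
where the clopen sets $U_k$ are listed so that $x$ is separated from a nearby point $y$ earlier than $Tx$ is separated from $Ty$. Such a list can be written down under the following hypothesis, which is obvious for a minimal Cantor system.

\begin{thm-S}
Let $(X,T)$ be a zero-dimensional system with pairwise disjoint clopen sets $V_1,V_2,\dots$, each of which meets every orbit. Then $(X,T)$ embeds in $\R$ with derivative zero.
\end{thm-S}

Both theorems are proved in Section~\ref{sec:odo}. Nothing after Theorem~\ref{thm-A} is needed for them. In the rest of the note we recover the four other results highlighted in the introduction of \cite{BKO} (Corollary~\ref{cor-D} and Theorems~\ref{thm-B}, \ref{thm-C} and~\ref{thm-E}), as well as the theorem of Gangloff and Oprocha (Theorem~\ref{thm-GO}).

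These results are all known, and our contribution is the proof. Two of its ideas are borrowed. Embedding by a rapidly convergent series comes from \cite{CJ,Monsters}. Allowing contraction to fail on an exceptional set at each scale, with each point exceptional only finitely often, is common to \cite{CJ,Monsters,BKO,BKO2,GO}. The reader will also recognize the chains in \eqref{eq:block} as relatives of Kakutani--Rokhlin columns. The saving comes from fixing the coefficients in advance and adding clopen sets one at a time, so that only their order has to be chosen.

\section{Preliminaries}

\subsection{Topological dynamics}
A \emph{(zero-dimensional) system} $(X,T)$ is a continuous self-map $T$ of a nonempty, compact, zero-dimensional metric space $X$. It is a \emph{Cantor system} if $X$ has no isolated points. The \emph{orbit} of $x$ is $\{T^ix:i\ge0\}$. A set \emph{separates} two points if it contains exactly one of them. Since $X$ has a countable clopen base, we can fix clopen sets $A_1,A_2,\dots$ such that any two distinct points are separated by some $A_n$.

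The system is \emph{minimal} if all orbits are dense. It is \emph{transitive} if for all nonempty open $U,V$ some $T^i(U)$, $i\ge1$, meets $V$, and it is \emph{weakly mixing} if $T\times T$ is transitive.

Given positive integers $s_1\mid s_2\mid\cdots$, consider the homeomorphism that adds $1$ to each coordinate of
\[
G_{\mathbf s}=\Bigl\{x\in\prod_{n\ge1}\Z_{s_n}: x_{n+1}\equiv x_n \pmod{s_n}\text{ for all }n\Bigr\}.
\]
An \emph{odometer} is a system conjugate to one of these; see \cite{D05} for equivalent definitions. It is minimal, because each orbit runs through all residues modulo each $s_n$. It is a Cantor system if $(s_n)$ is unbounded, and is finite otherwise.

\subsection{Maps with derivative zero}
For a compact set $C\subseteq\R$ and $f\colon C\to\R$ we write $f'\equiv0$ if $(f(y)-f(x))/(y-x)\to0$ as $y\to x$ in $C$, for every nonisolated $x\in C$. A system $(X,T)$ \emph{embeds in $\R$ with derivative zero} if there is a continuous injection $\pi\colon X\to\R$ such that $f=\pi\circ T\circ\pi^{-1}$ satisfies $f'\equiv0$ on $\pi(X)$.

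The next lemma is essentially a special case of Jarn\'{\i}k's theorem (see \cite{CC}). For derivative zero, cubic interpolation is enough to prove it.

\begin{lem}\label{lem:ext}
If $C\subseteq\R$ is nonempty and compact, and $f\colon C\to\R$ satisfies $f'\equiv0$, then $f$ extends to a differentiable surjection $\bar f\colon\R\to\R$ with $\bar f'=0$ on $C$.
\end{lem}

\begin{proof}
Let $\varphi(u)=3u^2-2u^3$. Then $\varphi'(0)=0$, $\varphi(1-u)=1-\varphi(u)$, and $0\le\varphi(u)\le\min\{1,2u\}$ on $[0,1]$. On each bounded component $(a,b)$ of $\R\setminus C$ put
\[
\bar f(t)=(1-\varphi(u))f(a)+\varphi(u)f(b),\qquad u=\frac{t-a}{b-a}.
\]
Put $\bar f(t)=f(M)+(t-M)^2$ for $t>M=\max C$, and $\bar f(t)=f(m)-(t-m)^2$ for $t<m=\min C$. Clearly $\bar f$ is differentiable off $C$.

We show that the right derivative at $x\in C$ is $0$; the left one is symmetric. This is clear if $x$ is the left endpoint of a component of $\R\setminus C$. Otherwise, given $\eps>0$, there is $c\in C$ with $c>x$ such that $|f(y)-f(x)|\le\eps(y-x)$ for all $y\in C\cap[x,c]$. Any other $t\in[x,c]$ lies in a component $(a,b)\subseteq[x,c]$, and
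\[
|\bar f(t)-f(x)|\le\eps\bigl((a-x)+\varphi(u)(b-a)\bigr)\le2\eps(t-x).
\]
Thus $\bar f'=0$ on $C$. Finally, $\bar f$ is onto because it is continuous and $\bar f(t)\to\pm\infty$ as $t\to\pm\infty$.
\end{proof}

\section{Odometers with derivative zero}\label{sec:odo}

\begin{thm}\label{thm-S}
Let $(X,T)$ be a zero-dimensional system with pairwise disjoint clopen sets $V_1,V_2,\dots$, each of which meets every orbit. Then $(X,T)$ embeds in $\R$ with derivative zero.
\end{thm}

\begin{proof}
\emph{The list.} Put $\Phi_n(U)=T^{-1}(U)\setminus V_n$, so that
\begin{equation}\label{eq:Phi}
\Phi_n^j(U)=\{x: T^jx\in U,\text{ and }T^ix\notin V_n\text{ for }0\le i<j\}.
\end{equation}
The open sets $T^{-i}(V_n)$, $i\ge0$, cover $X$. By compactness, $\Phi_n^j(X)=\emptyset$ for some $j=j(n)$. Let the \emph{$n$th block} be the finite sequence of clopen sets
\begin{equation}\label{eq:block}
\emptyset=\Phi_n^j(A_n),\dots,\Phi_n(A_n),A_n,\quad
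\emptyset=\Phi_n^j(V_{n+1}),\dots,\Phi_n(V_{n+1}),V_{n+1}.
\end{equation}
Writing the blocks one after another gives a sequence $U_1,U_2,\dots$ with three evident properties:
\begin{enumerate}[(a)]
\item any two distinct points are separated by some $U_k$;
\item for $n\ge2$, points separated by $V_n$ are separated by a term preceding the $n$th block;
\item for $n\ge2$, if $U_k$ is a nonempty term of the $n$th block, then $U_{k-1}=\Phi_n(U_k)$.
\end{enumerate}

\emph{The embedding.} Define a continuous function $\pi\colon X\to\R$ by
\begin{equation}\label{eq:pi}
\pi(x)=\sum_{k\ge1}3^{-k^2}\mathbf 1_{U_k}(x).
\end{equation}
For $x\ne y$ let $\kappa(x,y)$ be the least $k$ for which $U_k$ separates $x$ and $y$; it exists by (a). Since $\sum_{i>k}3^{-i^2}\le\frac12\,3^{-k^2}$, we have
\begin{equation}\label{eq:dist}
\tfrac12\,3^{-\kappa(x,y)^2}\le|\pi(x)-\pi(y)|\le\tfrac32\,3^{-\kappa(x,y)^2}.
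\end{equation}
So $\pi$ is injective, and hence a homeomorphism onto its image.

\emph{The derivative.} Fix $x$ and let $y\to x$. We may assume $Ty\ne Tx$, since otherwise the difference quotient is $0$. Let $k=\kappa(Tx,Ty)$, and let the $k$th term lie in the $n$th block. As $T$ is continuous and the terms are clopen, $k\to\infty$, and so $n\to\infty$. The point $x$ belongs to at most one of $V_1,V_2,\dots$, so for $y$ close to $x$ we have $n\ge2$ and $x\notin V_n$. There are two cases.
\begin{itemize}
\item If $y\in V_n$, then by (b) a term preceding the $n$th block separates $x$ and $y$.
\item If $y\notin V_n$, then $T^{-1}(U_k)\setminus V_n$ separates $x$ and $y$. By (c) this set is $U_{k-1}$.
\end{itemize}
Either way $\kappa(x,y)\le k-1$, and \eqref{eq:dist} gives
\begin{equation}\label{eq:ratio}
\frac{|\pi(Tx)-\pi(Ty)|}{|\pi(x)-\pi(y)|}\le3\cdot3^{(k-1)^2-k^2}=9^{1-k},
\end{equation}
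which tends to $0$.
\end{proof}

\begin{thm}[\cite{BKO}]\label{thm-A}
For each odometer $(X,T)$ there are a compact set $C\subseteq\R$ and a differentiable surjection $\bar f\colon\R\to\R$ such that $\bar f|_C$ is a homeomorphism of $C$ conjugate to $T$, and $\bar f'=0$ on $C$.
\end{thm}

\begin{proof}
If $X$ is a Cantor set, take any sequence of pairwise disjoint nonempty clopen sets $V_n$. By minimality each of them meets every orbit, so Theorem~\ref{thm-S} provides an embedding $\pi$. If $X$ is finite, let $\pi$ be any injection into $\R$. Now apply Lemma~\ref{lem:ext} to $C=\pi(X)$ and $f=\pi\circ T\circ\pi^{-1}$.
\end{proof}

Only minimality was used, so we have also proved the main result of \cite{BKO2}.

\begin{cor}\label{cor:min}
All minimal Cantor systems embed in $\R$ with derivative zero. In particular, each has (LRS) in the compatible metric $|\pi(x)-\pi(y)|$.
\end{cor}

\begin{cor}[\cite{BKO}]\label{cor-D}
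Some Cantor set in $\R\subseteq\R^2$ admits an (LRS) homeomorphism under which it is partitioned into uncountably many minimal sets.
\end{cor}

\begin{proof}
For an infinite odometer $(X,T)$ with sets $V_n$ as above, apply Theorem~\ref{thm-S} to $(X\times X,T\times\mathrm{id})$ and the sets $V_n\times X$. Each $X\times\{y\}$ is minimal.
\end{proof}

\begin{rem}
For $X=G_{\mathbf s}$ with $s_1<s_2<\cdots$ there is also a closed formula, in the spirit of the $2$-adic one in \cite{Monsters}. For $n\ge3$ let $k_n(x)$ be the unique integer in $I_n=(s_n+s_{n-2},\,2s_n+s_{n-2}]$ congruent to $x_n$ modulo $s_n$, and put
\[
\pi(x)=\sum_{n\ge3}3^{-k_n(x)^2}.
\]
Since $I_n$ lies to the left of $I_{n+1}$, this series has the form \eqref{eq:pi}, with $U_k=\{x:k_n(x)=k\}$ for $k\in I_n$ and all other $U_k$ empty. If $x,y$ first differ in coordinate $n\ge3$, then so do $Tx,Ty$, and $\kappa(x,y)=\min\{k_n(x),k_n(y)\}$. Neither of these two numbers is the right endpoint of $I_n$ unless $x_{n-1}=s_{n-2}$, which for a given $x$ happens for at most one $n$. Hence $\kappa(Tx,Ty)=\kappa(x,y)+1$ for $y$ close to $x$, and \eqref{eq:ratio} holds again.
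\end{rem}

\section{Derivative zero without equicontinuity}

The next two examples were built in \cite{BKO} from graph covers. Since Theorem~\ref{thm-S} needs no special presentation of the system, we can use a classical example instead. Petersen \cite{Petersen} constructed an infinite subshift of $\{0,1\}^{\Z}$ that is minimal and topologically mixing. In particular, it is a weakly mixing homeomorphism of a Cantor set.

\begin{thm}[\cite{BKO}]\label{thm-B}
Some minimal, weakly mixing homeomorphism of a Cantor set embeds in $\R$ with derivative zero.
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:min} to Petersen's subshift.
\end{proof}

\begin{thm}[\cite{BKO}]\label{thm-C}
Some homeomorphism of a Cantor set that is transitive, is not minimal and has no periodic points embeds in $\R$ with derivative zero.
\end{thm}

\begin{proof}
Let $(X,T)$ be the same subshift. Then $T\times T$ is transitive and has no periodic points. It is not minimal, as the diagonal is invariant. Apply Theorem~\ref{thm-S} with the sets $V_n\times X$, where the $V_n\subseteq X$ are pairwise disjoint, nonempty and clopen.
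\end{proof}

In fact the absence of periodic points is enough. This follows from a weak form of Krieger's marker lemma, a tool also used in \cite{GO}. The form we need has a direct proof.

\begin{lem}\label{lem:marker}
A system $(X,T)$ without periodic points satisfies the hypothesis of Theorem~\ref{thm-S}.
\end{lem}

\begin{proof}
It suffices to split any clopen set $W$ that meets every orbit into two such sets. Starting from $X$, we can then repeatedly keep one part and split the other.

Regard $X$ as a subset of $\R$, by any topological embedding. Every orbit visits $W$ infinitely often. The first return time to $W$ is locally constant, so the first return map $R\colon W\to W$ is continuous. It has no fixed point, so the sets $\{x\in W:Rx>x\}$ and $\{x\in W:Rx<x\}$ form a clopen partition of $W$. If an orbit missed one of them, its successive visits to $W$ would form a monotone sequence, and the limit would be a fixed point of $R$.
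\end{proof}

\section{Attracting periodic orbits}

Following \cite{GO}, call a periodic orbit $O$ \emph{attracting} if there is a clopen set $B_O$ with $T(B_O)\subseteq B_O$ and $\bigcap_{j\ge0}T^j(B_O)=O$. To allow such orbits we only have to change the blocks.

\begin{thm}[\cite{GO}]\label{thm-GO}
A zero-dimensional system embeds in $\R$ with derivative zero exactly when each of its periodic orbits is attracting.
\end{thm}

\begin{proof}
Suppose $f'\equiv0$ and $O$ is a periodic orbit of $f$. For some $\delta>0$ we have $\dist(f(y),O)\le\frac12\dist(y,O)$ whenever $\dist(y,O)<\delta$. Any clopen set lying between the $\delta/2$- and $\delta$-neighborhoods of $O$ will serve as $B_O$.

Conversely, suppose all periodic orbits of $(X,T)$ are attracting. The last two steps in the proof of Theorem~\ref{thm-S} use only the disjointness of the $V_n$ and properties (a)--(c). So it suffices to find disjoint sets $V_n$ and finite blocks of clopen sets with these properties.

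Let $Z$ consist of the points whose orbits miss all the sets $B_O$. It is closed, $T(Z)\subseteq Z$, and $Z$ contains no periodic point. Apply Lemma~\ref{lem:marker} to $Z$, extend the resulting sets to clopen subsets of $X$, and remove from each the earlier ones. This gives pairwise disjoint clopen sets $V_n\subseteq X$, each meeting every orbit in $Z$. (If $Z=\emptyset$, take $V_n=\emptyset$.) Define $\Phi_n$ as before.

Fix $n$. Every orbit meets $V_n$ or some $B_O$. By compactness there are an integer $N$ and a finite union $P_n$ of periodic orbits such that every point reaches $V_n\cup B$ in fewer than $N$ steps, where $B=\bigcup_{O\subseteq P_n}B_O$. By \eqref{eq:Phi}, if $j\ge N$ and $x\in\Phi_n^j(U)$, then $T^jx\in U\cap T^{j-N}(B)$. The compact sets $T^{j-N}(B)$ decrease to $P_n$, so
\begin{equation}\label{eq:stop}
\text{if $U$ is clopen and $U\cap P_n=\emptyset$, then $\Phi_n^j(U)=\emptyset$ for some $j$.}
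\end{equation}

Let $\mathcal F_n$ be a finite family of clopen sets that contains $A_n$ and $V_{n+1}$ and separates the points of $P_{n+1}$. We choose the blocks so that the Boolean algebra $\mathcal A_n$ generated by the first $n$ of them contains $\mathcal F_n$. The first block is $\mathcal F_1$, in any order. Let $n\ge2$ and $A\in\mathcal F_n$. Since $\mathcal A_{n-1}$ separates the points of the finite set $P_n$, some $D\in\mathcal A_{n-1}$ has $D\cap P_n=A\cap P_n$. By \eqref{eq:stop}, the symmetric difference $U=A\mathbin{\triangle}D$ is the end of a chain
\[
\emptyset=\Phi_n^j(U),\dots,\Phi_n(U),U.
\]
Let the $n$th block consist of these chains, one for each $A\in\mathcal F_n$. Then $A=U\mathbin{\triangle}D\in\mathcal A_n$, as required, and (c) holds. Points separated by a member of $\mathcal A_n$ are separated by one of its generators, which gives (a) and (b).
\end{proof}

\begin{thm}[\cite{BKO}]\label{thm-E}
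Some Cantor set in $\R\subseteq\R^2$ admits a nontransitive (LRS) homeomorphism with one fixed point and no other periodic points.
\end{thm}

\begin{proof}
Let $(Y,S)$ be an infinite odometer, and give $\{-\infty\}\cup\Z$ the order topology. Compactify $Y\times(\{-\infty\}\cup\Z)$ by one point $p$; the result is a Cantor set. Put $G(p)=p$ and $G(y,m)=(Sy,m+1)$, where $-\infty+1=-\infty$. Then $G$ is a homeomorphism whose only periodic point is $p$. The proper clopen subset $B=\{p\}\cup(Y\times\{0,1,\dots\})$ satisfies $G(B)\subseteq B$ and $\bigcap_jG^j(B)=\{p\}$. Hence $G$ is not transitive, and Theorem~\ref{thm-GO} applies.
\end{proof}

Estimate \eqref{eq:ratio} holds on a neighborhood whose size depends on $x$. Our argument therefore does not address the following question, raised in \cite{BKO2}.

\begin{que}
Can every minimal Cantor system be realized, with derivative zero, inside a differentiable interval map that is also H\"older continuous?
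\end{que}

\begin{thebibliography}{99}

\bibitem{BKO} J. P. Boro\'nski, J. Kupka and P. Oprocha, \emph{Edrei's Conjecture revisited}, Ann. Henri Poincar\'e \textbf{19} (2018), 267--281; arXiv:1703.01816.

\bibitem{BKO2} J. P. Boro\'nski, J. Kupka and P. Oprocha, \emph{All minimal Cantor systems are slow}, Bull. Lond. Math. Soc. \textbf{51} (2019), 937--944; arXiv:1902.10641.

\bibitem{CC} M. Ciesielska and K. C. Ciesielski, \emph{Differentiable extension theorem: a lost proof of V.~Jarn\'{\i}k}, J. Math. Anal. Appl. \textbf{454} (2017), 883--890.

\bibitem{Monsters} K. C. Ciesielski, \emph{Monsters in calculus}, Amer. Math. Monthly \textbf{125} (2018), 739--744.

\bibitem{CJ} K. C. Ciesielski and J. Jasi\'nski, \emph{An auto-homeomorphism of a Cantor set with derivative zero everywhere}, J. Math. Anal. Appl. \textbf{434} (2016), 1267--1280.

\bibitem{D05} T. Downarowicz, \emph{Survey of odometers and Toeplitz flows}, Contemp. Math. \textbf{385} (2005), 7--37.

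\bibitem{Edelstein} M. Edelstein, \emph{On fixed and periodic points under contractive mappings}, J. London Math. Soc. \textbf{37} (1962), 74--79.

\bibitem{Edrei} A. Edrei, \emph{On mappings which do not increase small distances}, Proc. London Math. Soc. (3) \textbf{2} (1952), 272--278.

\bibitem{GO} S. Gangloff and P. Oprocha, \emph{A Cantor dynamical system is slow if and only if all its finite orbits are attracting}, arXiv:2105.07995 (2021).

\bibitem{Petersen} K. E. Petersen, \emph{A topologically strongly mixing symbolic minimal set}, Trans. Amer. Math. Soc. \textbf{148} (1970), 603--612.

\bibitem{Williams} R. F. Williams, \emph{Local contractions of compact metric sets which are not local isometries}, Proc. Amer. Math. Soc. \textbf{5} (1954), 652--654.

\end{thebibliography}

\end{document}
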